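\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S_N}
\newcommand{\cU}{\mathcal U_N}
\newcommand{\cD}{\mathcal D}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\title{\Large Limits of the Mean-Value Method for Large Deviations and Moments of the Riemann Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional upper bounds for the moments and large deviations of $\zeta$ carry a constant $\exp(e^{ck})$, while the conjectured constant tends to $0$. We prove that in the unitary matrix model this loss is unavoidable. For every $\theta\geq1$ we construct stationary ensembles that satisfy the Riemann Hypothesis, the GUE hypothesis and all mean-value formulas of length $T^\theta$, and whose moment and large deviation constants exceed $\exp(e^{ck/\theta})$. We also show that without the Riemann Hypothesis the known mean values do not give Gaussian tails for any $k>2$, and that for small $\theta$ the factor $k^{-2k^2}$ in the known lower bounds is optimal.
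\end{abstract}

\section{Introduction}

\subsection{Main Results}
Keating and Snaith \cite{KS00} conjectured that
\[
M_k(T)=\frac1T\int_T^{2T}|\zeta(1/2+\ii t)|^{2k}\rd t\sim a_kg_k(\log T)^{k^2},
\]
where $a_k$ is an Euler product and $g_k=k^{-k^2}e^{O(k^2)}$ comes from random unitary matrices. Radziwi{\l}{\l} \cite{Rad11} conjectured that the same constant governs the tail of $\log|\zeta|$ at $V\sim k\log\log T$. (For $V=o(\log\log T)$ the Gaussian asymptotic is a theorem of Hagen and Heap \cite{HH26}.) Under the Riemann Hypothesis, and building on \cite{Sou09}, Harper \cite{Har13} and Arguin, Bailey and Roberts \cite{ABR26} proved respectively
\begin{equation}\label{eq:known}
M_k(T)\leq C_k(\log T)^{k^2},\qquad
\frac1T{\rm meas}\{t\in[T,2T]:\log|\zeta(\tfrac12+\ii t)|>V\}\leq C_k\frac{e^{-V^2/\log\log T}}{\sqrt{\log\log T}}.
\end{equation}
Three gaps separate these results from the conjectures. The constant is $C_k=\exp(e^{O(k)})$. The unconditional versions \cite{HRS19,AB23} stop at $k=2$. Finally, the lower bounds \cite{CG84,AC26} have $k^{-2k^2}e^{O(k^2)}$ in place of $g_k$.

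We do not close these gaps, and we prove no new bound for $\zeta$ itself. We prove that, in the model on which the conjectures rest, they cannot be closed with the information described below. The examples play the role that Selberg's parity example plays for sieves.

Let $\cS$ be the set of polynomials $Z(z)=\sum_{j=0}^Nc_jz^j$ with $c_0=1$, $|c_N|=1$ and $c_{N-j}=c_N\overline{c_j}$. This symmetry is the functional equation. Let $\cU\subset\cS$ consist of the polynomials that satisfy the Riemann Hypothesis, that is, whose zeros lie on $|z|=1$. We write $\PP$ and $\E$ for the law of $\det(1-zU)$, with $U$ Haar distributed on $U(N)$, and for its expectation. In the usual dictionary $N$ is $\log T$, $Z(1)$ is $\zeta(1/2+\ii t)$, and $c_j$ is the part of the Dirichlet series with $\log n\approx j$. Dirichlet polynomials of length $T^\theta$, multiplied by conjugates of such polynomials, then correspond to
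\[
\cD_\theta={\rm span}\Big\{c_{i_1}\cdots c_{i_p}\overline{c_{j_1}\cdots c_{j_q}}:\ i_1+\dots+i_p\leq\theta N,\ \ j_1+\dots+j_q\leq \theta N\Big\}.
\]
The same space results if the $c_j$ are replaced by the coefficients of $\log Z$, which model the sums over primes.

Call a probability measure on $\cS$ {\it $\theta$-admissible} if it is invariant under the rotations $Z(z)\mapsto Z(e^{\ii x}z)$ and agrees with $\PP$ on $\cD_\theta$. For $\theta=1$ this is the counterpart of the mean-value theorem for Dirichlet polynomials, and of the correlation formulas of \cite{RS96}. For $\theta=K+\alpha$ it includes the conjectured shifted $2K$-th moment with twists of length $T^\alpha$.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every $\theta\geq1$ there are $k_0$ and $\theta$-admissible measures $\mu_N$ on $\cU$, within $N^{-\theta}$ of $\PP$ in total variation, such that for every real $k\geq k_0$ and $N$ large enough
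\begin{align}
\int|Z(1)|^{2k}\rd\mu_N&\geq\exp(e^{ck/\theta})\,N^{k^2},\label{eq:mom}\\
\mu_N\big(\log|Z(1)|>V\big)&\geq\exp(e^{ck/\theta})\,\frac{e^{-V^2/\log N}}{\sqrt{\log N}}\quad\text{for some }V=V(N)\sim k\log N.\label{eq:LD}
\end{align}
\end{thm}

In particular, every $Q\in\cD_\theta$ that majorizes $|Z(1)|^{2k}$ on $\cU$ has $\E[Q]\geq\exp(e^{ck/\theta})N^{k^2}$. The proofs of \eqref{eq:known} combine a pointwise consequence of the Riemann Hypothesis with mean values of length less than $T$. The theorem shows that an argument of this kind, if it is valid in the model, can improve only the constant in the top exponent. This remains so if one is granted mean values of any fixed length. It also remains so under the GUE hypothesis, which $\mu_N$ inherits from $\PP$.

The same method shows that the Riemann Hypothesis cannot be dropped when $k>2$.

\begin{thm}\label{thm:noRH}
Let $k>2$ and $1/3<\alpha<1/2$. For $N$ large enough there is a $1$-admissible measure $\mu$ on $\cS$ that also agrees with $\PP$ on all functions $Z(z_1)Z(z_2)\overline{Z(z_3)Z(z_4)}\,Q$ with $Q\in\cD_\alpha$, and satisfies
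\[
\mu\big(|Z(1)|>N^k\big)\gg_\alpha N^{4-4k}=N^{(k-2)^2}\cdot N^{-k^2}.
\]
\end{thm}

Thus Markov's inequality for the fourth moment is sharp here. For $\zeta$, the twisted fourth moment is known for $\alpha<1/4$ \cite{BBLR20}. Our last result concerns lower bounds. Unlike Theorem \ref{thm:main}, it is proved only for small $\theta$.

\begin{thm}\label{thm:lower}
There are absolute constants $\theta_0,C>0$ and, for $N$ large enough, a $\theta_0$-admissible measure $\mu$ on $\cU$ such that $\int|Z(1)|^{2k}\rd\mu\leq (C/k^2)^{k^2}N^{k^2}$ for all $1\leq k\leq\sqrt N$.
\end{thm}

The closest earlier work is that of Lagarias and Rodgers \cite{LR20,LR21} and of Tao \cite{Tao19}. They built ensembles with the known correlations that satisfy the Alternative Hypothesis, and the idea of testing a method on such an ensemble is taken from them. The Alternative Hypothesis ensemble gives no obstruction for moments: its even moments of fixed order are those of $\PP$ \cite{RV23}. Duality and Gaussian quadrature are standard tools in the study of limited independence, see \cite{BGP12}.

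The model has no arithmetic factor $a_k$. It also does not see arguments that use the additive structure of the integers, or the positivity of long resonators as in \cite{BS17}. Our theorems say nothing against such arguments, nor against the conjectures themselves.

\subsection{The Exchange Scheme}
Take a polynomial that is typical for the $2k$-th moment. We will move some of its zeros by up to $L$ mean spacings and gain a factor $e^{L/20}$ in its size. The new polynomial is joined to the old one by a family on which every $Q\in\cD_\theta$ is a polynomial of degree $O(\theta L)$. By extrapolation, we can give it a relative mass $L^{-O(\theta L)}$ and cancel the effect on all mean values by reweighting typical polynomials. The moment gains $\exp(kL/10-O(\theta L\log L))$, which is doubly exponential when $\log L$ is a small multiple of $k/\theta$.

Fix integers $\kappa\geq2$ and $L\geq\max(\kappa,L_0)$, where $L_0$ is a large absolute constant. Put
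\[
W=L^{10},\quad b=\kappa+3,\quad B=3b+2,\quad w(x)=1+\frac{N|x|}{W},\quad r=1-\frac WN,\quad \ell=\log\frac1{1-r^2},
\]
where $|x|$ denotes the distance from the angle $x$ to $2\pi\mathbb Z$. Let $\|Z\|$ and $\|Z\|_2$ be the supremum norm and the normalized $L^2$ norm on the unit circle. Write the zeros of $Z\in\cU$ as $e^{\ii x_i}$ with $x_i=2\pi X_i/N\in(-\pi,\pi]$, in increasing order, with $X_0\leq0<X_1$. Say that $Z$ is {\it $\delta$-stable} if
\[
|Z'(e^{\ii x_i})|\geq\delta N\|Z\|\,w(x_i)^{-b}\quad\text{for all }i.
\]
The good event $G\subset\cU$ is defined by three conditions:
\begin{itemize}
\item[(G1)] $Z$ is $W^{-3}$-stable;
\item[(G2)] $|X_i-i|\leq\sqrt L$ for $|i|\leq2L^3$;
\item[(G3)] $\|Z\|\geq2N^{\kappa-1/2}$ and $\sqrt N\|Z\|_2\leq W^3\|Z\|$.
\end{itemize}
The reweighting takes place on
\[
G'=\Big\{Z\in\cU:\ \|Z\|\geq N^{\kappa-1/2},\ \max_{|x|\leq W/N}|Z(e^{\ii x})|\geq W^{-11}\sqrt N\|Z\|_2\Big\}.
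\]
Let $\PP_k$ be the probability measure proportional to $|Z(r)|^{2k}\PP$, with expectation $\E_k$.

\begin{prop}\label{prop:main}
The following hold for $N$ large enough.
\begin{itemize}
\item[(a)] For $\kappa\leq k\leq\kappa+1$, with $\PP_k$-probability at least $1/2$,
\[
Z\in G,\qquad \big|\log|Z(r)|-k\ell\big|\leq3\sqrt\ell,\qquad \|Z\|\leq2^kW^2|Z(r)|.
\]
\item[(b)] There is a Borel map $\Phi:G\to\cU$ with $\|\Phi Z\|\geq2e^{L/20}\|Z\|$ such that, for all $\theta\geq1$ and all real-valued $Q\in\cD_\theta$,
\[
\E\big[|Q(\Phi Z)|\1_G\big]\leq L^{C\theta L}\,\E\big[|Q|\1_{G'}\big].
\]
\end{itemize}
\end{prop}

The next lemma turns such an inequality into a measure.

\begin{lem}\label{lem:exchange}
Let $\mathcal F$ be a rotation-invariant space of real continuous functions on $\cS$ containing the constants. Let $\nu$ be a finite positive measure of compact support with $|\int Q\rd\nu|\leq\E[|Q|\1_{G'}]$ for $Q\in\mathcal F$. Then there is a rotation-invariant probability measure $\mu$ that agrees with $\PP$ on $\mathcal F$ and satisfies
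\[
\mu(|Z(1)|\geq u)\geq W^{-25}\,\nu(\|Z\|\geq2u)\quad\text{for all }u>0.
\]
It coincides with $\PP$ outside the rotations of $G'$ and of the support of $\nu$.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem there is $h$ with $|h|\leq\1_{G'}$ and $\int Q\rd\nu=\E[Qh]$ on $\mathcal F$. Let $\bar h$ and $\bar\nu$ be the averages of $h$ and $\nu$ over rotations. They satisfy the same identity. The large sieve gives $\sum|Z(e^{\ii x})|^2\ll N\|Z\|_2^2$ for a sum over $1/N$-separated points. Hence the set where $|Z|\geq W^{-11}\sqrt N\|Z\|_2$ is covered by $O(W^{22})$ arcs of length $2/N$, and only a proportion $O(W^{23}/N)$ of the rotations of any $Z$ lie in $G'$. So $|\bar h|\leq W^{24}/N$, and
\[
\mu=(1-NW^{-24}\bar h)\,\PP+NW^{-24}\,\bar\nu
\]
is a sum of two positive measures. It agrees with $\PP$ on $\mathcal F$. By Bernstein's inequality, $|Z|\geq\|Z\|/2$ on an arc of length $1/N$. Therefore $\bar\nu(|Z(1)|\geq u)\geq\nu(\|Z\|\geq2u)/(2\pi N)$.
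\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Apply the lemma to the real-valued functions in $\cD_\theta$, with $\nu$ the image of $L^{-C\theta L}\1_G\PP$ under $\Phi$. Since $\|Z\|\geq|Z(r)|$, we get a $\theta$-admissible measure $\mu_{N,\kappa}$ on $\cU$ with
\begin{equation}\label{eq:tail}
\mu_{N,\kappa}(|Z(1)|\geq u)\geq L^{-C_1\theta L}\,\PP\big(G\cap\{e^{L/20}|Z(r)|\geq u\}\big),\qquad u>0,
\end{equation}
where $C_1$ is absolute. Take $L=\lfloor\exp(\kappa/(20C_1\theta))\rfloor$, so that $L^{-C_1\theta L}\geq e^{-\kappa L/20}$. Choose an integer $k_0\geq\theta+2$ so large that $L\geq\max(\kappa^3,L_0)$ for $\kappa\geq k_0$.

Let $\kappa\leq k\leq\kappa+1$. We integrate \eqref{eq:tail} against $2ku^{2k-1}\rd u$. By Proposition \ref{prop:main}(a), \eqref{eq:partition} and $e^\ell\geq N/(2W)$,
\[
\int|Z(1)|^{2k}\rd\mu_{N,\kappa}\geq\tfrac14e^{kL/20}(2W)^{-k^2}N^{k^2}\geq e^{kL/30}N^{k^2}.
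\]
By the pigeonhole principle there is $y=k\ell+O(\sqrt\ell)$ such that $G\cap\{\log|Z(r)|\in[y,y+1]\}$ has $\PP_k$-probability $\gg\ell^{-1/2}$. Its $\PP$-probability is then $\gg e^{k^2\ell-2k(y+1)}\ell^{-1/2}$. For $V=y+L/20-1$, \eqref{eq:tail} gives
\[
\mu_{N,\kappa}(\log|Z(1)|>V)\geq e^{kL/30}\frac{N^{k^2}e^{-2kV}}{\sqrt{\log N}}\geq e^{kL/30}\frac{e^{-V^2/\log N}}{\sqrt{\log N}}.
\]

The measure $\mu_{N,\kappa}$ equals $\PP$ on $\{\|Z\|<N^{\kappa-1/2}\}$. As $\E\|Z\|^2\leq(N+1)\E\|Z\|_2^2=(N+1)^2$, the complement has probability at most $N^{-\theta}$. Finally, set $\mu_{N,\kappa}=\PP$ when $N$ is not large enough in terms of $\kappa$, and take $\mu_N=\sum_{\kappa\geq k_0}2^{k_0-\kappa-1}\mu_{N,\kappa}$. This satisfies \eqref{eq:mom} and \eqref{eq:LD}.
\end{proof}

\noindent{\bf Notation}. The letter $C$ and the implied constants are absolute unless a subscript says otherwise. In particular they do not depend on $k$, $\kappa$ or $L$. We always take $N$ large in terms of these parameters.

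\section{Proof of Proposition \ref{prop:main}}

\subsection{A Priori Bounds}
We prove part (a), using the facts in Appendix \ref{sec:haar}. By \eqref{eq:szego} and \eqref{eq:partition}, for real $s$,
\[
\E_k\big[e^{2s(\log|Z(r)|-k\ell)}\big]\leq2e^{s^2\ell}.
\]
Taking $s=\pm3/\sqrt\ell$ shows that $|\log|Z(r)|-k\ell|\leq3\sqrt\ell$ outside an event of probability $4e^{-9}$. This bound implies the first half of (G3).

Next, let $I$ be an arc of length $2\pi n/N$ with one endpoint at $0$, where $1\leq n\leq3L^3$. Its indicator lies between two trapezoidal functions $F$ with $N\widehat F(0)=n+O(1)$ and $\widehat F(j)\ll\min(L^3/N,1/j,N/j^2)$ for $j\geq1$. They satisfy
\[
\sum_{j\geq1}j|\widehat F(j)|^2\ll\log L,\qquad k\sum_{j\geq1}r^j|\widehat F(j)|\ll kL^3/W\ll1.
\]
So \eqref{eq:szego} gives $\E_k[\exp(\pm(\#\{x_i\in I\}-n))]\leq L^C$. By a union bound, (G2) fails with probability at most $L^Ce^{-\sqrt L/2}$.

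Now put $H=(1+r)^k|Z(r)|$ and $r_1=1-1/N$. Since $|1-e^{\ii x}|\leq r_1^{-1/2}|1-r_1e^{\ii x}|$,
\begin{equation}\label{eq:radial}
|Z(e^{\ii x})|\leq2|Z(r_1e^{\ii x})|\qquad(Z\in\cU).
\end{equation}
We apply \eqref{eq:szego} to $|Z(r)|^{2k-2}|Z(r_1e^{\ii x})|^2$. As $k\geq2$, this gives
\[
\E_k\Big[\frac{|Z(e^{\ii x})|^2}{H^2}\Big]\ll\frac{(1-r)^{2k-1}}{(1-r_1^2)|1-rr_1e^{\ii x}|^{2k-2}}\ll Ww(x)^{-2},
\]
and hence $\E_k[N\|Z\|_2^2/H^2]\ll W^2$. Dividing the Weyl density by $|Z'(e^{\ii x_i})|^2$ decouples $x_i$ from the other zeros, which then have the Weyl density of $U(N-1)$. Using \eqref{eq:szego} on $U(N-1)$, and $|1-re^{\ii x}|\leq(1-r)w(x)$, we get
\begin{align*}
\E_k\Big[\sum_i\frac{N^2H^2w(x_i)^{-2b}}{|Z'(e^{\ii x_i})|^2}\Big]
&\ll N^2(1+r)^{2k}e^{(2k+1)\ell}\int|1-re^{\ii x}|^{2k+2}w^{-2b}\rd x\\
&\ll N^2(1-r)\int w^{-2}\rd x\ll W^2.
\end{align*}
By Markov's inequality, outside an event of probability $O(W^{-1/2})$,
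\[
\sqrt N\|Z\|_2\leq W^{5/4}H,\qquad|Z'(e^{\ii x_i})|\geq W^{-5/4}NHw(x_i)^{-b}\quad\text{for all } i.
\]
The first inequality gives $\|Z\|\leq2W^{5/4}H$, which implies (G1) and the last claim in (a). Under (G2) we have $w(x_1)^b\leq2$. So the second inequality and Bernstein's inequality give $H\leq2W^{5/4}\|Z\|$, which implies the second half of (G3). This proves (a).

\subsection{Small Perturbations}
For $Z\in\cU$ let $\Delta(Z)=\prod_{i<j}|e^{\ii x_i}-e^{\ii x_j}|=\prod_i|Z'(e^{\ii x_i})|^{1/2}$. A {\it fiber} of $\cS$ is the real affine space obtained by fixing $c_N$.

\begin{lem}\label{lem:stable}
Let $Z\in\cU$ be $\delta$-stable, and let $Z+Y$ lie in the same fiber, with
\begin{equation}\label{eq:small}
|Y(e^{\ii x})|+N^{-1}|Y'(e^{\ii x})|\leq\delta^3W^{-2}\|Z\|\,w(x)^{-B}\quad\text{for all }x.
\end{equation}
Then $Z+Y\in\cU$ and $\Delta(Z+Y)\geq\Delta(Z)/2$. If $Z\in G$ and $\delta=W^{-3}$, then $Z+Y\in G'$.
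\end{lem}

\begin{proof}
Multiply $Z(e^{\ii x})$ and $Y(e^{\ii x})$ by $c_N^{-1/2}e^{-\ii Nx/2}/\|Z\|$ to get real functions $f$ and $g$. Then $|f''|\leq N^2$. Put $\delta_i=|f'(x_i)|/N\in[\delta w(x_i)^{-b},1]$. On the arc $I_i=\{|x-x_i|\leq\delta_i/(2N)\}$ we have $|f'|\geq\delta_iN/2$, so these arcs are disjoint by Rolle's theorem. Since $B=3b+2$, on $I_i$ we also have
\[
|g|+|g'|/N\ll\e_i:=W^{-2}\delta_i^3w(x_i)^{-2}.
\]
Hence $f+g$ has a zero $y_i\in I_i$ with $|y_i-x_i|\ll\e_i/(\delta_iN)$. This accounts for all $N$ zeros. Moreover $(f+g)'(y_i)=f'(x_i)(1+O(\e_i/\delta_i^2))$, and
\[
\sum_i\e_i/\delta_i^2\ll W^{-2}N\int w^{-2}\rd x\ll W^{-1}.
\]
This gives the bound on $\Delta$.

If $Z\in G$, an endpoint of $I_1$ provides a number $X^*$ with
\begin{equation}\label{eq:point}
|X^*|\leq2\sqrt L,\qquad|Z(e^{2\pi\ii X^*/N})|\geq\tfrac14\delta_1^2\|Z\|\geq W^{-7}\|Z\|.
\end{equation}
At this point $|Z+Y|\geq W^{-7}\|Z\|/2$. Also $\sqrt N\|Z+Y\|_2\leq2W^3\|Z\|$ and $\|Z+Y\|\geq\|Z\|/2$. So $Z+Y\in G'$.
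\end{proof}

We next define a way to multiply $Z$ by a new ``Euler factor'' $e^\phi$ while keeping the functional equation. Let $\chi$ be the cutoff of Appendix \ref{sec:cutoff}. For a power series $F=\sum F_jz^j$ put $\Pi F=\sum\chi(j/N)F_jz^j$. On a given fiber put $F^*(z)=c_Nz^N\overline{F(1/\bar z)}$, so that $Z=\Pi Z+(\Pi Z)^*$. For a polynomial $\phi$ with $\phi(0)=0$, define
\[
T_\phi Z=\Pi(Ze^\phi)+\big(\Pi(Ze^\phi)\big)^*.
\]
This is an affine map of each fiber to itself. It depends on $Z$ and $\phi$ only through $c_N$ and $Ze^\phi$ modulo $z^{N+1}$.

\begin{lem}\label{lem:T}
Suppose $\delta\leq1$ and $|\phi(e^{\ii x})|\leq\delta^3W^{-4}w(x)^{-B}$. Then $Y=T_\phi Z-Z$ satisfies \eqref{eq:small}, and the Jacobian of $T_\phi$ on each fiber is at least $1/2$.
\end{lem}

\begin{proof}
Put $u=e^\phi-1$, so that $Y=\Pi(Zu)+(\Pi(Zu))^*$. On the circle, $\Pi$ is convolution with $K(x)=\sum_{j\in\mathbb Z}\chi(j/N)e^{\ii jx}$. Lemma \ref{lem:local} gives $|K|+|K'|/N\ll Nw^{-B-2}$. Since $w(x)\leq w(y)w(x-y)$, the left side of \eqref{eq:small} is
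\[
\ll\delta^3W^{-4}\|Z\|w(x)^{-B}\cdot N\int w^{-2}\rd y\ll\delta^3W^{-3}\|Z\|w(x)^{-B}.
\]
On polynomials of degree at most $N$ with the $L^2$ norm, $F\mapsto\Pi(Fu)$ is an average over $y$ of rank-one operators of norm at most $(N+1)|u(e^{\ii y})|$. So the linear part of $T_\phi$ differs from the identity by $O(N\int|u|)=O(W^{-3})$ in trace norm, and its determinant is $1+O(W^{-3})$.
\end{proof}

\subsection{Moving the Zeros}
Put $J=L^2$.

\begin{lem}\label{lem:surgery}
Let $Z\in G$. By moving each $X_i$ with $-L^3<i\leq L^3$ a distance at most $L$, one can obtain $\wt Z\in\cU$ in the same fiber such that
\[
\wt Z\equiv Z\pmod{z^J},\qquad\|\wt Z\|\geq4e^{L/20}\|Z\|,\qquad\wt Z\text{ is $L^{-CL}$-stable}.
\]
\end{lem}

\begin{proof}
Split these zeros into $L$ classes according to $i$ modulo $L$. For $1\leq a\leq L$ put
\[
\rho_a(X)=\prod_{n=-J}^{J-1}\sin\frac{\pi(X-X_{a+nL})}N,\qquad\sigma=\Big(\frac{\pi L}N\Big)^{2J}\prod_{n=0}^{J-1}(n+\tfrac12)^2.
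\]
In the variable $z=e^{2\pi\ii X/N}$, the function $z^J\rho_a$ is a polynomial of degree $2J$ dividing $Z$. We take
\[
\wt Z=Z\prod_{a=1}^L\Big(1+\frac{s_a}{\rho_a}\Big),
\]
where $\sigma/8\leq|s_a|\leq\sigma/4$ and $s_a$ has the sign of $\rho_a(X^*)$, with $X^*$ as in \eqref{eq:point}. The function $1/\rho_a$ vanishes to order $J$ at $z=0$ and at $z=\infty$. So $\wt Z\equiv Z\pmod{z^J}$, and the leading coefficient is unchanged.

{\it The zeros stay on the circle.} Let $\xi_m=a+(m-\frac12)L$ for $|m|\leq J$. By (G2), these points interlace with the zeros of $\rho_a$, and
\[
|\rho_a(\xi_m)|=\Big(1+O\Big(\frac{\log L}{\sqrt L}\Big)\Big)\Big(\frac{\pi L}N\Big)^{2J}\prod_{n=-J}^{J-1}|m-n-\tfrac12|\geq\frac\sigma2,
\]
because the last product is smallest at $m=0$. Hence $\rho_a+s_a$ has one zero $\wt X_{a+nL}$ in each $(\xi_n,\xi_{n+1})$. For the unmoved zeros we set $\wt X_i=X_i$.

{\it The maximum increases.} Pair the factors $n$ and $-n-1$ in $\rho_a(X^*)$ and use the arithmetic--geometric mean inequality. This gives
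\[
|\rho_a(X^*)|\leq\Big(\frac{\pi L}N\Big)^{2J}\prod_{n=0}^{J-1}\Big(n+\frac12+\frac3{\sqrt L}\Big)^2\leq2\sigma.
\]
By \eqref{eq:point}, $\|\wt Z\|\geq(17/16)^LW^{-7}\|Z\|\geq4e^{L/20}\|Z\|$.

{\it The new zeros can be separated.} We choose the $s_a$ so that each moved zero is at distance at least $W^{-5}$ from every other zero of $\wt Z$. Within $L/4$ of $\xi_m$ we have $|\rho_a'/\rho_a|\leq10L$. So $\rho_a+s_a$ has no zero within $1/(20L)$ of $\xi_m$, which settles pairs in the same class.

Regard the unmoved zeros as one further class, and take the $|s_a|$ independent and uniform. For $1\leq a\leq L$ and $|j|\leq2L^3$ outside class $a$, consider the event that $\wt X_j$ is within $W^{-5}$ of a zero of $\rho_a+s_a$, but not within $W^{-4}$ of a zero of $\rho_a$. On this event $|\rho_a'/\rho_a|\ll JW^4$ within $W^{-5}$ of $\wt X_j$. Given $\wt X_j$, which is independent of $s_a$, the event therefore confines $\log|s_a|$ to an interval of length $O(J/W)$. There are $O(L^4)$ such events and $L^4J/W=L^{-4}$, so we may avoid all of them.

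Suppose now that $|\wt X_i-\wt X_j|<W^{-5}$ with $i,j$ in different classes. Then each of these points is within $W^{-4}$ of an old zero in the class of the other. So two old zeros with indices in $[-2L^3,2L^3]$ are less than $3W^{-4}$ apart. This is impossible, since by (G1) the disjoint arcs $I_i$ of Lemma \ref{lem:stable} keep them $\gg W^{-3}$ apart.

{\it Stability.} We use the metric $d(X,Y)=\frac N\pi|\sin\frac{\pi(X-Y)}N|$. At $z=r_1e^{2\pi\ii X/N}$, (G2) gives
\[
|\wt Z/Z|\leq\prod_{-L^3<j\leq L^3}\Big(1+\frac{CL}{1+d(X,X_j)}\Big)\leq L^{CL}.
\]
So $\|\wt Z\|\leq L^{CL}\|Z\|$ by \eqref{eq:radial}. Next let $X=\wt X_i$, let $x=2\pi X/N$, and let $X_{i'}$ be the old zero nearest to $X$. Then
\begin{equation}\label{eq:derivative}
\frac{2\pi}N|\wt Z'(e^{\ii x})|=\frac{|Z(e^{\ii x})|}{d(X,X_{i'})}\cdot\frac{\prod_{j\neq i}d(X,\wt X_j)}{\prod_{j\neq i'}d(X,X_j)},
\end{equation}
where the first factor is read as a limit if $X=X_{i'}$.

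That factor is $\gg W^{-3}\|Z\|w(x)^{-b}$. If $X=X_{i'}$, this is (G1). If $X_p<X<X_{p+1}$, it follows from (G1) because $|Z|/(d(\cdot,X_p)d(\cdot,X_{p+1}))$ is log-concave on $[X_p,X_{p+1}]$, and so is smallest at an endpoint.

In the second factor, each moved $j$ with $|j-i|>4L$ contributes at least $1-2L/\min(|j-i|,L^3)$. The product of these terms is at least $L^{-CL}$. The indices with $|j-i|\leq4L$, which include $i'$, contribute $1$ if none of them is moved. Otherwise they contribute at least $(W^{-5}/(CL))^{8L}$, by the separation. So \eqref{eq:derivative} is at least $L^{-CL}\|\wt Z\|w(x)^{-b}$.
\end{proof}

\subsection{Extrapolation}
We prove part (b). Let $\e=e^{-10}$, and let $\psi$ be the cutoff of Appendix \ref{sec:cutoff}, which is supported in $[\e/L,2]$ and equals $1$ on $[2\e/L,1]$. Let $\mathcal V$ be the space of complex polynomials $v$ of degree at most $L^4$, with the norm $|v|_{\mathcal V}=\max_{[-3,3]}|v|$. Put
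\[
\phi_v(z)=\frac1N\sum_j\psi(j/N)v(j/N)z^j,\qquad T_v=T_{\phi_v}.
\]
This family does not depend on $Z$. We need three properties of it.

{\it Low degree.} The coefficient of $z^j$ in $Ze^{\phi_v}$ has degree at most $jL/(\e N)$ in $v$. The starred term in $T_vZ$ affects $c_j$ only when $j>N/3$, and then $N-j<2j$. So $c_j(T_vZ)$ has degree at most $2jL/(\e N)$ in the real coordinates of $v$. Consequently
\begin{equation}\label{eq:degree}
v\mapsto Q(T_vZ)\ \text{ is a polynomial of degree at most }4\theta L/\e\qquad(Q\in\cD_\theta).
\end{equation}

{\it Small parameters.} By the Markov brothers' inequality and Lemma \ref{lem:local}, $|\phi_v|\ll|v|_{\mathcal V}\,w^{-B}$ on the circle. So Lemmas \ref{lem:stable} and \ref{lem:T} apply with $\delta=W^{-3}$ when $|v|_{\mathcal V}\leq W^{-14}$. On each fiber $\PP$ has density proportional to $\Delta\1_{\cU}$, see Appendix \ref{sec:haar}. A change of variables gives
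\begin{equation}\label{eq:change}
\E\big[|Q(T_vZ)|\1_G\big]\leq4\,\E\big[|Q|\1_{G'}\big]\qquad(|v|_{\mathcal V}\leq W^{-14}).
\end{equation}

{\it A large value.} We claim that for every $Z\in G$ there is $v$ with
\begin{equation}\label{eq:target}
|v|_{\mathcal V}\leq2L^5,\qquad T_vZ\in\cU,\qquad\|T_vZ\|\geq2e^{L/20}\|Z\|.
\end{equation}
Take $\wt Z$ from Lemma \ref{lem:surgery}. Then
\[
\log\frac{\wt Z}Z=\frac1N\sum_{j\geq1}\gamma(j/N)z^j,\qquad\gamma(u)=2\pi\ii\sum_i\int_{X_i}^{\wt X_i}e^{-2\pi\ii uX}\rd X.
\]
The function $\gamma$ is entire, satisfies $|\gamma(u)|\leq L^5e^{7L^3|{\rm Im}\,u|}$, and vanishes at $j/N$ for $1\leq j<J$. Dividing by the Blaschke product of these zeros in the disc $|u|\leq1/L$, we find
\[
|\gamma(u)|\leq L^5e^{7J}(4\e)^{J-1}\leq e^{-J}\qquad(|u|\leq3\e/L).
\]
Let $v$ be the Taylor polynomial of $\gamma$ of degree $L^4$. Cauchy's estimate on $|u|=8$ gives $|\gamma-v|\leq L^5e^{56L^3}2^{-L^4}\leq e^{-J}$ for $|u|\leq4$. In particular $|v|_{\mathcal V}\leq2L^5$. For $u\geq0$ put
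\[
F=\psi\cdot(v-\gamma)-(1-\psi)\gamma\1_{[0,1]},\qquad\eta(z)=\frac1N\sum_{j\geq1}F(j/N)z^j.
\]
By Cauchy's estimates, $|F^{(n)}|\leq2e^{-J}(2L^8)^n$ for $0\leq n\leq B+2$. Also $F(j/N)=0$ for $1\leq j<J$. Lemma \ref{lem:local} now gives $|\eta|\ll e^{-J}w^{-B}$ on the circle.

On $[0,1]$ we have $F=\psi v-\gamma$. Hence $Ze^{\phi_v}\equiv\wt Ze^\eta\pmod{z^{N+1}}$, and so $T_vZ=T_\eta\wt Z$. Since $J=L^2$, Lemmas \ref{lem:stable} and \ref{lem:T} apply to $\wt Z$ and $\eta$ with $\delta=L^{-CL}$. They show that $T_vZ\in\cU$ and $\|T_vZ\|\geq\|\wt Z\|/2$. This proves \eqref{eq:target}.

The pairs $(Z,v)\in\cU\times\mathcal V$ satisfying \eqref{eq:target} form a compact set. So the lexicographically first such $v$ is a Borel function $v(Z)$, and we put $\Phi Z=T_{v(Z)}Z$.

We finish with the inequality of Brudnyi and Ganzburg \cite{BG73}: if $q$ is a real polynomial of degree $D$, and $E$ is a measurable subset of a convex body $\mathcal B\subset\mathbb R^n$, then
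\[
\sup_{\mathcal B}|q|\leq(4n|\mathcal B|/|E|)^D\sup_E|q|.
\]
Take $q(v)=Q(T_vZ)$ and $\mathcal B=\{|v|_{\mathcal V}\leq W^{-14}\}$, so that $n=2L^4+2$. Let $E$ be the set where $|q|$ is at most twice its mean on $\mathcal B$, so that $|E|\geq|\mathcal B|/2$. Chebyshev's bound on lines through the origin gives $|q(v(Z))|\leq(4L^5W^{14})^D\sup_{\mathcal B}|q|$. With \eqref{eq:degree} we obtain
\[
|Q(\Phi Z)|\leq L^{C\theta L}\frac1{|\mathcal B|}\int_{\mathcal B}|Q(T_vZ)|\,\rd v.
\]
Integrating over $G$ and using \eqref{eq:change} proves (b). \qed

\section{The Unconditional Range and Lower Bounds}

\begin{proof}[Proof of Theorem \ref{thm:noRH}]
Take $\kappa=2$ and $L=L_0$. Implied constants in this proof may depend on $\alpha$. Let $\beta\geq0$ be smooth, symmetric about $1/2$, supported in $(\alpha,1-\alpha)$ and of integral $1$. Put
\[
\Theta(z)=c_N^{1/2}\,\frac1N\sum_j\beta(j/N)z^j,
\]
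with a fixed branch of the square root. Adding a real multiple of $\Theta$ preserves each fiber. We have $|\Theta(1)|\to1$ and $|\Theta|+|\Theta'|/N\ll w^{-B}$ on the circle.

Let $A$ be the power of $2$ with $A\leq\|Z\|<2A$. By Lemma \ref{lem:stable} there is $s_0\gg1$ such that, for $|s|\leq s_0$, the map $Z\mapsto Z+sA\Theta$ sends $G$ into $G'$ and at worst halves $\Delta$. It is a piecewise translation on each fiber and is at most three-to-one. So $\E[|Q(Z+sA\Theta)|\1_G]\leq6\,\E[|Q|\1_{G'}]$ for every continuous $Q$.

Let $\mathcal F$ be spanned by the real and imaginary parts of the elements of $\cD_1$ and of the twisted products in the statement. For $Q\in\mathcal F$, the polynomial $s\mapsto Q(Z+sA\Theta)$ has degree at most $4$, because only coefficients of index greater than $\alpha N>N/3$ vary. On $G_0=G\cap\{\|Z\|\leq N^k\}$ we therefore have
\[
(A/N^k)^4\,|Q(Z+8N^k\Theta)|\ll\int_{-s_0}^{s_0}|Q(Z+sA\Theta)|\,\rd s.
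\]
So Lemma \ref{lem:exchange} applies to the image $\nu$ of $c_\alpha(A/N^k)^4\1_{G_0}\PP$ under $Z\mapsto Z+8N^k\Theta$, for a small $c_\alpha>0$. This measure is carried by $\{\|Z\|\geq6N^k\}$. Since $k>2$, Proposition \ref{prop:main}(a) gives $\PP_2(G_0)\geq1/2$. By \eqref{eq:partition}, the mass of $\nu$ is
\[
\gg N^{-4k}\,\E\big[|Z(r)|^4\1_{G_0}\big]\gg N^{4-4k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $t=\theta_0N$, and let $m\leq2t$ run over $1,2,4,\dots$. Choose a smooth real $\beta$ supported in $[1/2,2]$ with $\sum_{i\geq0}\beta(j/2^i)^2=1$ for $j\geq1$. Consider the wavelet sum
\[
\phi=\sum_m\phi^{(m)},\qquad\phi^{(m)}=\sum_{a=0}^{2m-1}\xi_{m,a}\psi_{m,a},\qquad\psi_{m,a}(z)=\sum_j\frac{\beta(j/m)}{\sqrt{2mj}}e^{-\pi\ii aj/m}z^j.
\]
If the $\xi_{m,a}$ are independent standard complex Gaussians, the coefficients of $\phi$ of index $j\leq t$ are independent complex Gaussians of variance $1/j$.

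Now replace the real and imaginary parts of each $\xi_{m,a}$ by independent variables distributed according to the Gauss--Hermite rule with $\lceil2t/m\rceil+1$ nodes. These are symmetric and $O(\sqrt{t/m})$. Their moments are Gaussian up to order $4t/m$, and their higher even moments are at most Gaussian. An element of $\cD_{\theta_0}$, evaluated at the coefficients of $e^\phi$, has degree at most $4t/m$ in the variables of level $m$. So its mean is unchanged, and by Appendix \ref{sec:haar} it equals the mean under $\PP$.

On the circle $|\psi_{m,a}|+|\psi'_{m,a}|/m\ll(1+m|x-\pi a/m|)^{-2}$. Hence $\|\phi^{(m)}\|\ll\sqrt{t/m}$ and $\|(\phi^{(m)})'\|\ll\sqrt{tm}$. Summing over $m$ gives $|\phi(e^{\ii x})-\phi(e^{\ii y})|\ll\sqrt{t|x-y|}$.

Let $\chi_0$ be a cutoff of Gevrey class $2$, equal to $1$ on $[-1/4,1/4]$ and supported in $(-1/2,1/2)$. Its kernel satisfies $K_0(x)=\sum_j\chi_0(j/N)e^{\ii jx}\ll Ne^{-c\sqrt{N|x|}}$. The convolution $E=K_0*e^\phi$ is a polynomial of degree less than $N/2$. On the circle
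\[
|Ee^{-\phi}-1|\leq\frac1{2\pi}\int|K_0(y)|\big(e^{C\sqrt{\theta_0N|y|}}-1\big)\rd y\leq\frac12
\]
if $\theta_0\leq1/4$ is small enough. So $E$ has no zero in the closed disc, and $z^N\overline{E(1/\bar z)}/E(z)$ is a Blaschke product of degree $N$. It follows that
\[
Z=E+z^N\overline{E(1/\bar z)}
\]
lies in $\cU$. It agrees with $e^\phi$ up to degree $N/4$, and $|Z|\leq3|e^\phi|$ on the circle. The law $\mu$ of a uniform random rotation of $Z$ is therefore $\theta_0$-admissible.

At any point of the circle, the levels $m>t/k^2$ contribute $O(k)$ to $\phi$. For the other levels we use the Gaussian bound on the moments. This gives
\[
\int|Z(1)|^{2k}\rd\mu\leq9^ke^{Ck^2}\exp\Big(k^2\sum_{j\leq2t/k^2}\frac1j\Big)\leq(CN/k^2)^{k^2}.\qedhere
\]
\end{proof}

\appendix
\section*{Appendix}
\section{Averages over the Unitary Group}\label{sec:haar}
Under $\PP$ the angles $x_i$ have the Weyl density, proportional to $\Delta^2$. The map from the angles to the real coordinates of $\cS$ has Jacobian proportional to $\Delta$, see \cite{FMS06}. So, given $c_N$, the measure $\PP$ has density proportional to $\Delta\1_{\cU}$ with respect to Lebesgue measure on the fiber.

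For real Lipschitz $F$, the monotone form of the strong Szeg\H{o} theorem \cite[Chapter 6]{Sim05} states that for every $N$
\begin{equation}\label{eq:szego}
\E\Big[\exp\sum_iF(x_i)\Big]\leq\exp\Big(N\widehat F(0)+\sum_{j\geq1}j|\widehat F(j)|^2\Big).
\end{equation}
By the theorem of Diaconis and Shahshahani \cite[Theorem 2.1]{DE01}, the mean of an element of $\cD_1$ is unchanged if the coefficients of $\log Z$ are replaced by independent complex Gaussians, the $j$-th having variance $1/j$. These two facts imply
\begin{equation}\label{eq:partition}
\tfrac12e^{k^2\ell}\leq\E\big[|Z(r)|^{2k}\big]\leq e^{k^2\ell}\qquad(k^2\leq W/2).
\end{equation}
The upper bound is \eqref{eq:szego}. For the lower bound write $Z^k=\sum d_nz^n$. The $d_n$ are orthogonal by rotation invariance, and for $n\leq N$ the mean of $|d_n|^2$ has its Gaussian value $\binom{k^2+n-1}n$. The numbers $e^{-k^2\ell}\binom{k^2+n-1}nr^{2n}$ form a negative binomial law of mean at most $k^2N/W$. By Markov's inequality, at least half of its mass lies in $n\leq N$.

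\section{Smooth Cutoffs}\label{sec:cutoff}
Convolving a step function with $B+3$ normalized symmetric boxes of length $\lambda/(B+3)$ gives a transition of length $\lambda$. Its $n$-th derivative is at most $(2(B+3)/\lambda)^n$ for $n\leq B+2$. In this way we obtain functions $\chi,\psi$ with values in $[0,1]$ and $|\chi^{(n)}|,|\psi^{(n)}|\leq L^{3n}$ for $n\leq B+2$, such that:
\begin{itemize}
\item $\chi$ is supported in $[-1,2/3]$, equals $1$ on $[0,1/3]$, and $\chi(u)+\chi(1-u)=1$ on $[0,1]$;
\item $\psi$ is supported in $[\e/L,2]$ and equals $1$ on $[2\e/L,1]$.
\end{itemize}

\begin{lem}\label{lem:local}
Let $F$ be supported in $[-2,2]$, with $|F^{(n)}|\leq(2L^8)^n$ for $0\leq n\leq B+2$. Then
\[
\frac1N\sum_{j\in\mathbb Z}F(j/N)e^{\ii jx}\ll w(x)^{-B-2}.
\]
The same bound holds for the sum over $j\geq1$ if $F$ is given only on $[0,\infty)$ and $F(j/N)=0$ for $1\leq j\leq B+2$.
\end{lem}

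\begin{proof}
Put $\Lambda=2L^8$. In both cases the differences of order $B+2$ of the coefficient sequence are at most $(\Lambda/N)^{B+2}$. Indeed, in the second case any such difference that involves an index $j\leq0$ vanishes. Summation by parts bounds the expression by $O(\min(1,(\pi\Lambda/(2N|x|))^{B+2}))$. If $N|x|\leq2\Lambda$, then $w(x)^{B+2}\leq e$, because $2\Lambda(B+2)\leq W$. If $N|x|>2\Lambda$, then $\pi\Lambda/(2N|x|)\leq1/w(x)$.
\end{proof}

\end{document}
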